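\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sG}{\mathfrak{s}_{G}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vertices}{vert}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\topic}[1]{\medskip\noindent$\bullet$ \textbf{#1}.}

\begin{document}

\title[Crepant Resolutions of the GP-Series]{On the Crepant Resolutions of the\\
Geometric Progress Singularities: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Why does the cyclic quotient singularity of type
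$\frac{1}{l}(1,k,\ldots,k^{r-1})$, where $l=1+k+\cdots+k^{r-1}$, have a
\textit{projective, crepant resolution} for all $r$ and $k$? We give a short proof
of this theorem of Dais, Henk and Ziegler, including its uniqueness assertion for
$k=2$. The junior simplex contains a dilated basic simplex, and we show that
extending a basic triangulation from the smaller simplex to the larger one
automatically preserves basicness. Hence the triangulation never has to be
written down. We also derive the two necessary existence conditions of the same
authors by an elementary count, the second one in the stronger form which they
conjectured.
\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

\noindent Let $G$ be a finite subgroup of $\mathrm{SL}(r,\C)$. The quotient
$\C^{r}/G$ always has a crepant resolution if $r\leq3$, but need not have one if
$r\geq4$. For abelian $G$, toric geometry turns the construction of projective,
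crepant resolutions into that of \textit{basic, coherent triangulations} of a
lattice simplex $\sG$, the junior simplex.

\topic{The GP-series} Dais and Henk \cite[Conjecture 10.2]{DH} predicted that
such triangulations exist for the \textit{geometric progress singularities}
$\frac{1}{l}(1,k,\ldots,k^{r-1})$, $l=\frac{k^{r}-1}{k-1}$. This was proved by
Dais, Henk and Ziegler \cite[Thm.~8.1]{DHZ}. For $k=2$, Sebestean \cite{Seb}
later showed that the Hilbert scheme of $G$-clusters is a crepant resolution.
For general $k$ we know of no proof other than the original one.

That proof first changes coordinates and finds a dilated basic simplex $D$ inside
$\sG$. It then exhibits an auxiliary triangulation of $\sG$ with $2^{r}-1$ maximal
simplices, one of which is $D$. Its coherence is obtained by determining all facets
of an $r$-dimensional polytope (or, as remarked in \cite[8.10]{DHZ}, by
recognizing it as lexicographic). Finally, its simplices are subdivided as joins,
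the joins are shown to be basic, and their support functions are patched together.

\topic{The present approach} We keep from \cite{DHZ} the coordinates and the
simplex $D$, whose required properties take a few lines to verify. The rest of
the construction is replaced by one observation (Proposition \ref{KEY}):
\textit{any} triangulation of $\sG$ which extends a basic triangulation of $D$ by
the vertices of $\sG$ is itself basic. A coherent extension exists for the trivial
reason that the new vertices can be lifted very high. Thus we need no auxiliary
triangulation, no auxiliary polytope, no theorem on joins, and no patching.
Enlarging a coherent triangulation by high vertices is a familiar device; see
\cite{Lee}, \cite[\S4.3]{DRS}, and, for a recent use in the construction of basic
triangulations, \cite{CJP}.

\topic{Necessary conditions} The paper \cite{DHZ} also contains two obstructions
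to the existence of crepant resolutions: a condition on a Hilbert basis, and an
upper bound for $|G|$. The bound is obtained there from face-number theorems for
simplicial balls and, for $r=4$, from PL-topology. We deduce it directly from the
Hilbert basis condition, in the sharper form of \cite[Conjecture 9.1]{DHZ}.

\medskip
The paper is arranged as follows. In \S\ref{GLOSS} we fix the toric terminology.
The main theorem is proved in \S\ref{GP}. The necessary conditions are treated in
\S\ref{NEC}, which is independent of \S\ref{GP}. The two textbook facts on
triangulations used in \S\ref{GP} are stated and proved in Appendix \ref{APP}.

\section{Toric Dictionary}\label{GLOSS}

\noindent Let $G\subset\mathrm{SL}(r,\C)$ be a group of diagonal matrices of
finite order $l\geq2$, and let $e_{1},\ldots,e_{r}$ be the standard basis of
$\R^{r}$.

\topic{The junior simplex} The lattice
\[
N_{G}:=\{x\in\R^{r}\mid
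\mathrm{diag}(e^{2\pi\sqrt{-1}\,x_{1}},\ldots,e^{2\pi\sqrt{-1}\,x_{r}})\in G\}
\]
contains $\Z^{r}$ with index $l$. The form $h(x):=x_{1}+\cdots+x_{r}$ takes
integer values on it. We put
\[
\sigma_{0}:=\R_{\geq0}^{r},\qquad
\mathcal{H}:=\{x\in\R^{r}\mid h(x)=1\},\qquad
\sG:=\sigma_{0}\cap\mathcal{H}=\conv(e_{1},\ldots,e_{r}).
\]

\topic{Basic triangulations} A simplex in $\mathcal{H}$ is \textit{basic} if its
vertices are part of a $\Z$-basis of $N_{G}$. For an $(r-1)$-simplex this says
that the vertices form an affine $\Z$-basis of $\mathcal{H}\cap N_{G}$. A basic
simplex contains no lattice points except its vertices. A triangulation is
\textit{basic} if all its simplices are. Since $\Z^{r}$ has index $l$ in $N_{G}$,
the volume of $\sG$ is $l$ times that of a basic $(r-1)$-simplex. So a basic
triangulation of $\sG$ has exactly $l$ maximal simplices.

\topic{Coherent triangulations} A triangulation of a polytope is
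\textit{coherent} if its maximal simplices are the maximal domains of linearity
of a convex, piecewise linear function.

\medskip\noindent The only algebraic geometry we use is the following standard
correspondence; see \cite{Oda} for the toric background and
\cite[\S4]{DHZ98}.

\begin{theorem}[Resolutions and triangulations]\label{DICT}
Taking cones over simplices gives a bijection between the basic triangulations of
$\sG$ and the torus-equivariant crepant resolutions of $\C^{r}/G$. The resolution
is projective if and only if the triangulation is coherent.
\end{theorem}

\section{Resolving the GP-Series}\label{GP}

\noindent In this section we prove the following result, which is
\cite[Thm.~8.1]{DHZ}.

\begin{theorem}[Main Theorem]\label{MAIN}
Let $r\geq3$ and $k\geq2$. The Gorenstein cyclic quotient singularity of type
\[
\boxed{\ \frac{1}{l}\,(1,k,k^{2},\ldots,k^{r-1}),\qquad
l=1+k+\cdots+k^{r-1},\ }
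\]
has a torus-equivariant projective, crepant resolution. For $k=2$ it has only one
torus-equivariant crepant resolution.
\end{theorem}

\noindent Here $N_{G}=\Z^{r}+\Z g$ with $g:=\frac1l(1,k,\ldots,k^{r-1})$. Reading
indices modulo $r$, we define a linear map $y=(y_{1},\ldots,y_{r})$ and a convex
set $D$ by
\[
\boxed{\ y_{j}(x):=kx_{j-1}-x_{j},\qquad
D:=\{x\in\mathcal{H}\mid y_{j}(x)\geq0\ \text{for all }j\}.\ }
\]
Note that $y_{j}(e_{j})=-1$, whereas $y_{i}(e_{j})\geq0$ for $i\neq j$.

\begin{lemma}\label{CORE}
We have $y(N_{G})\subset\Z^{r}$. The set $D$ is an $(r-1)$-simplex contained in
$\sG$, and it has a basic, coherent triangulation.
\end{lemma}

\begin{proof}
The first claim follows from $y(g)=(k-1,0,\ldots,0)$. Conversely, let
$x\in\mathcal{H}$ satisfy $y(x)\in\Z^{r}$. Then $x_{j}\equiv k^{j-1}x_{1}$ modulo
$\Z$ for $1\leq j\leq r$. Summing gives $lx_{1}\in\Z$, and so
$x\in(lx_{1})g+\Z^{r}\subset N_{G}$.

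The map $y$ is invertible, since $y(x)=0$ forces $x_{j}=k^{r}x_{j}$ for all $j$.
Moreover, $y_{1}+\cdots+y_{r}=(k-1)h$. Hence $y$ identifies $\mathcal{H}$ with the
hyperplane of coordinate sum $k-1$, and $\mathcal{H}\cap N_{G}$ with the set of
its integer points, and
\begin{equation}\label{DIL}
y(D)=\{z\in\R_{\geq0}^{r}\mid z_{1}+\cdots+z_{r}=k-1\}.
\end{equation}
This dilated standard simplex has a basic, coherent triangulation (Lemma
\ref{DILATE}).

Finally, a point $x\in D$ satisfies $x_{j}\leq kx_{j-1}$ for all $j$. If one of
its coordinates were negative, all would be, contradicting $h(x)=1$. Thus
$D\subset\sG$.
\end{proof}

\begin{proposition}[Basicness is automatic]\label{KEY}
Let $\T_{0}$ be a basic triangulation of $D$. Let $\T$ be any triangulation of
$\sG$ which contains $\T_{0}$ as a subcomplex and whose other vertices are
$e_{1},\ldots,e_{r}$. Then $\T$ is basic.
\end{proposition}

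\begin{proof}
The simplices of $\T$ have disjoint relative interiors. Therefore
\begin{equation}\label{STAR}
\text{a simplex of $\T$ whose relative interior meets $D$ belongs to $\T_{0}$.}
\end{equation}
Let $\mathbf{s}$ be a maximal simplex of $\T$, with vertices $e_{j}$ $(j\in J)$
and $p_{1},\ldots,p_{t}\in D$. By (\ref{STAR}) we have $\mathbf{s}\neq\sG$, so $J$
omits some index. Again by (\ref{STAR}), the face $\conv(p_{1},\ldots,p_{t})$
belongs to $\T_{0}$ and is thus basic. We claim that
\begin{equation}\label{ZERO}
y_{j}(p_{\nu})=0\qquad\text{for all }j\in J,\ 1\leq\nu\leq t.
\end{equation}
Indeed, $y_{j}\geq0$ is the only defining inequality of $D$ violated by $e_{j}$.
If $y_{j}(p_{\nu})>0$, then $(1-\varepsilon)p_{\nu}+\varepsilon e_{j}\in D$ for
small $\varepsilon>0$. By (\ref{STAR}) the edge $[p_{\nu},e_{j}]$ would belong to
$\T_{0}$, although $e_{j}\notin D$.

The vertices of $\mathbf{s}$ are a basis of $\R^{r}$. Write an arbitrary
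$n\in N_{G}$ as
\[
n=\sum_{j=1}^{r}\lambda_{j}e_{j}+\sum_{\nu=1}^{t}\mu_{\nu}p_{\nu},
\qquad\text{with }\lambda_{j}=0\text{ for }j\notin J.
\]
For $j\in J$, (\ref{ZERO}) gives $k\lambda_{j-1}-\lambda_{j}=y_{j}(n)\in\Z$. So
$\lambda_{j-1}\in\Z$ implies $\lambda_{j}\in\Z$, and for $j\notin J$ this
implication is trivial. Going once around the cycle of indices, starting outside
$J$, we see that all $\lambda_{j}$ are integers. Then
$\sum_{\nu}\mu_{\nu}p_{\nu}\in N_{G}$, and the $\mu_{\nu}$ are integers because
the $p_{\nu}$ are part of a $\Z$-basis. Hence $\mathbf{s}$ is basic.
\end{proof}

\noindent$\rhd$ \textsc{Proof of Theorem \ref{MAIN}}. (i) \textit{Existence}. Take
the triangulation of $D$ given by Lemma \ref{CORE}. Lifting
$e_{1},\ldots,e_{r}$ high enough extends it to a coherent triangulation of $\sG$
(Lemma \ref{EXTEND}). This is basic by Proposition \ref{KEY}, and Theorem
\ref{DICT} applies.

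\smallskip\noindent(ii) \textit{Uniqueness for $k=2$}. A lattice point $x$ of
$\sG$ other than a vertex has $y_{j}(x)\geq-x_{j}>-1$ for all $j$, and so lies in
$D$. By (\ref{DIL}), the only lattice points of $D$ are its vertices
$u_{j}:=y^{-1}(e_{j})$. Applying $y$ shows that
\[
e_{j}+u_{j}=2u_{j+1},
\]
so no basic simplex contains both $e_{j}$ and $u_{j}$. A basic $(r-1)$-simplex in
$\sG$ therefore has exactly one vertex in each pair $\{e_{j},u_{j}\}$, and it is
not $\sG$ itself. This leaves $2^{r}-1$ candidates. A basic triangulation has
$l=2^{r}-1$ maximal simplices, so it consists of all of them and their
faces.\hfill$\square$

\begin{note}
Up to their order, the forms $y_{j}$ are the coordinates introduced in
\cite[Lemma 8.4]{DHZ}, and $D$ is the simplex of \cite[Remark 8.12]{DHZ}. The
collinearity used in (ii) also appears in the proof of \cite[Lemma 8.6]{DHZ}. By
(\ref{ZERO}), the simplices of $\T$ turn out to be joins of the kind assembled by
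hand in that paper. It is the argument, and not the resolution, which is new.
\end{note}

\section{The Two Existence Criteria via Counting}\label{NEC}

\noindent Now let $G$ again be any group as in \S\ref{GLOSS}. Its elements are
represented by the $l$ points of $N_{G}\cap[0,1)^{r}$, which we sort by
\textit{age}:
\[
B_{j}:=\{x\in N_{G}\cap[0,1)^{r}\mid h(x)=j\},\qquad0\leq j\leq r-1.
\]
Thus $B_{0}=\{0\}$ and $\sG\cap N_{G}=B_{1}\cup\{e_{1},\ldots,e_{r}\}$. The
\textit{height} $\hgt(x)$ is the number of non-zero coordinates of $x$. Put
\[
m:=\sharp B_{1},\qquad
b_{\kappa}:=\sharp\{p\in B_{1}\mid\hgt(p)=\kappa\},
\]
and observe that $b_{1}=0$. The \textit{Hilbert basis}
$\mathbf{Hlb}_{N_{G}}(\sigma_{0})$ is the unique minimal generating set of the
monoid $\sigma_{0}\cap N_{G}$. For $m\geq1$, the number of facets of the cyclic
$r$-polytope with $m+r$ vertices is
\begin{equation}\label{CYC}
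\mathfrak{f}_{r-1}(\mathrm{CycP}_{r}(m+r))=\sum_{j=0}^{r}c_{\min(j,r-j)},
\qquad c_{i}:=\binom{m+i-1}{i};
\end{equation}
see \cite[Lecture 8]{Ziegler}.

\begin{theorem}[Necessary Existence Conditions]\label{CRIT}
\emph{(i)} If $\sG$ has a basic triangulation, then
\begin{equation}\label{HILB}
\mathbf{Hlb}_{N_{G}}(\sigma_{0})=\sG\cap N_{G}.
\end{equation}
\emph{(ii)} If \emph{(\ref{HILB})} holds, then $m\geq1$ and
\begin{equation}\label{UB}
\boxed{\ l\leq\mathfrak{f}_{r-1}(\mathrm{CycP}_{r}(m+r))
-\sum_{\kappa=2}^{r-1}(r-\kappa)\,b_{\kappa}-1.\ }
\end{equation}
\end{theorem}

\begin{proof}
(i) Each point of $\sigma_{0}\cap N_{G}$ lies in the cone over a basic simplex,
and so is a sum of points of $\sG\cap N_{G}$. These points are irreducible,
because $h\geq1$ on the non-zero elements of the monoid.

\smallskip\noindent(ii) Let $M_{i}$ be the set of multisets of size $i$ with
elements in $B_{1}$. By (\ref{HILB}), every $x\in B_{j}$ is a sum of $j$ points of
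$\sG\cap N_{G}$. No vertex of $\sG$ occurs, since all coordinates of $x$ are
$<1$. So we can fix a multiset $\mu(x)\in M_{j}$ with sum $x$. As $l\geq2$, it
follows that $m\geq1$, and $\sharp M_{i}=c_{i}$. For $1\leq j\leq r-1$ we now
bound $\sharp B_{j}$ in two ways, writing $\beta_{j}:=b_{1}+\cdots+b_{j}$.

\smallskip\noindent$\rhd$ \textsc{First bound}. The map $\mu:B_{j}\to M_{j}$ is
injective. If $p\in B_{1}$ has height $\leq j$, then $jp$ has a coordinate
$\geq1$, so the multiset consisting of $j$ copies of $p$ is not in the image.
Hence $\sharp B_{j}\leq c_{j}-\beta_{j}$.

\smallskip\noindent$\rhd$ \textsc{Second bound}. Fix a total order on $B_{1}$.
Let $x\in B_{j}$ have height $t$, so that $t>j$. Replacing each non-zero
coordinate $x_{i}$ by $1-x_{i}$ gives the point $x'\in B_{t-j}$ which represents
the inverse group element. Define $\widetilde{\mu}(x)\in M_{r-j}$ by adding to
$\mu(x')$ another $r-t$ copies of its least element. The sum of
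$\widetilde{\mu}(x)$ still has exactly $t$ non-zero coordinates. So from
$\widetilde{\mu}(x)$ we recover $t$, then $\mu(x')$, and then $x$. Thus
$\widetilde{\mu}$ is injective. If $\widetilde{\mu}(x)$ consists of $r-j$ copies
of one point $p$, then $\hgt(p)=t>j$. Hence
$\sharp B_{j}\leq c_{r-j}-\beta_{j}$.

\smallskip\noindent Together, the two bounds give
\[
l=1+\sum_{j=1}^{r-1}\sharp B_{j}
\leq\sum_{j=0}^{r}c_{\min(j,r-j)}-1-\sum_{j=1}^{r-1}\beta_{j}.
\]
Each $b_{\kappa}$ with $\kappa\leq r-1$ occurs in exactly $r-\kappa$ of the sums
$\beta_{j}$. In view of (\ref{CYC}), this is (\ref{UB}).
\end{proof}

\begin{remark}
(i) Part (i) is \cite[Thm.~6.1]{DHZ}, with its usual proof. For junior simplices
having a basic triangulation, (\ref{UB}) is \cite[Conjecture 9.1]{DHZ}. It was
proved in \cite[Thm.~9.3]{DHZ} for $r=4$, and for $r\geq5$ with the coefficients
$r-\kappa$ replaced by $1$. Theorem \ref{CRIT} contains both statements, and shows
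that the second criterion is always a consequence of the first. We make no claim
about the related conjecture on arbitrary geometric triangulations of a simplex
in \cite[Appendix A]{DHZ}.

\smallskip\noindent(ii) The estimate $\sharp B_{j}\leq c_{j}$ is Stanley's bound
for $h$-vectors \cite{Stanley}. Heged\"us \cite{Heg} used it to bound the volumes
of integrally closed lattice polytopes, in the reflexive case by facet numbers of
cyclic polytopes. The behaviour of age under inversion is recorded in
\cite[Prop.~5.2]{BD} and in the ``Ping-Pong Lemma'' of \cite[\S3]{DHZ}.
\end{remark}

\appendix

\section{Two Facts on Coherent Triangulations}\label{APP}

\noindent Both lemmas are classical. The first goes back to Freudenthal and to
\cite[Ch.~III]{KKMS}; see also \cite[\S4]{HPPS}. For the second, compare
\cite{Lee} and \cite[\S4.3]{DRS}. We include the proofs for completeness.

\begin{lemma}[Dilated simplices]\label{DILATE}
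For every integer $c\geq1$, the simplex
$\{z\in\R_{\geq0}^{r}\mid\sum_{i}z_{i}=c\}$ has a coherent triangulation in which
the vertices of each maximal simplex form an affine $\Z$-basis of
$\{z\in\Z^{r}\mid\sum_{i}z_{i}=c\}$.
\end{lemma}

\begin{proof}
In the coordinates $s_{i}:=z_{1}+\cdots+z_{i}$, $1\leq i\leq r-1$, the lattice is
$\Z^{r-1}$ and the simplex is $\{0\leq s_{1}\leq\cdots\leq s_{r-1}\leq c\}$. Put
$s_{0}:=0$. The hyperplanes $s_{j}-s_{i}=n$, for $0\leq i<j\leq r-1$ and
$n\in\Z$, cut $\R^{r-1}$ into unit cubes, and cut each cube according to the order
of the fractional parts of the coordinates. The pieces are the simplices
\[
\conv(a,\ a+e_{\pi(1)},\ \ldots,\ a+e_{\pi(1)}+\cdots+e_{\pi(r-1)}),
\]
with $a\in\Z^{r-1}$ and $\pi$ a permutation, and their vertices are affine
$\Z$-bases. Our simplex is bounded by hyperplanes of the arrangement, so it is
triangulated by such pieces. They are the maximal domains of linearity on it of
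the convex function $\sum_{i<j}\sum_{n=0}^{c}|s_{j}-s_{i}-n|$.
\end{proof}

\begin{lemma}[Extension]\label{EXTEND}
Let $Q\subset P$ be polytopes of the same dimension. Every coherent triangulation
$\T_{0}$ of $Q$ is a subcomplex of a coherent triangulation of $P$ with vertex set
$V:=\vertices(\T_{0})\cup\vertices(P)$.
\end{lemma}

\begin{proof}
For generic $\omega:V\to\R$, the lower faces of
$\conv\{(v,\omega(v))\mid v\in V\}$ project onto a coherent triangulation of $P$.
A full-dimensional simplex $\mathbf{s}$ with vertices in $V$ belongs to it
precisely when the affine function which agrees with $\omega$ on
$\vertices(\mathbf{s})$ is strictly smaller than $\omega$ on the rest of $V$. On
$\vertices(\T_{0})$, let $\omega$ be given by a convex function showing that
$\T_{0}$ is coherent, and on the other points of $V$ let it be sufficiently large.
Then these finitely many strict inequalities hold for all maximal
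$\mathbf{s}\in\T_{0}$. They persist under a small generic perturbation of
$\omega$.
\end{proof}

\end{document}
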